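\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct. }
\def\sm{\smallskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\ov{\overline}\def\wt{\widetilde}\def\wh{\widehat}
\def\la{\langle}\def\ra{\rangle}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\U{\mathrm U}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\GL{\mathrm{GL}}
\def\Mat{\mathrm{Mat}}\def\Hom{\mathrm{Hom}}\def\Ind{\mathrm{Ind}}\def\Alt{\mathrm{Alt}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cX{\mathcal X}
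\def\cZ{\mathcal Z}\def\frg{\mathfrak g}
\def\epsilon{\varepsilon}\def\phi{\varphi}\def\kappa{\varkappa}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\begin{center}
\Large\bf
Positive definite functions on colligations, Fredholm modules,
and representations of unitary groups over Banach algebras
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Conjugacy classes of $\U(m\infty)$ by the block diagonal subgroup $\U(\infty)$
form a semigroup. Neretin showed that they are separated by certain determinants
depending on a matrix argument. We find all extreme positive definite functions on
this semigroup. Each is a ratio of two such determinants with operator argument,
multiplied by an exponential and by a power of $\det g$. For $m=1$ this is the
Edrei--Voiculescu theorem. The formula follows from a classification of all irreducible
tame projective representations of the elementary unitary group of infinite rank over
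an arbitrary separable real Banach algebra with involution. Their continuous parameters
are bosonic and fermionic Fredholm modules and Hilbert space valued derivations.
Current groups on manifolds of any dimension are included.

MSC 22E66, 22E67, 43A35, 47A48
}

\section{The problem}

{\bf\punct Notation.} Hilbert spaces are complex and separable, and scalar products are
linear in the first argument. We write $T^\dagger$ for the adjoint operator, and
$S(H)$, $\Lambda(H)$ for the bosonic and fermionic Fock spaces over $H$.
Put $L=\ell_2(\N)$; elements of $\N$ will be called {\it sites}.
For a Young diagram $\lambda$, we write $\lambda'$ for the transposed diagram, $[\lambda]$ for
the irreducible representation of the symmetric group, and $S^\lambda$ for the Schur functor.
The groups $\U(\infty)$, $\SO(\infty)$, etc.\ are unions of their finite-dimensional analogs.

\sm

{\bf\punct Characters of $\U(\infty)$.}
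The extreme normalized continuous positive definite class functions on $\U(\infty)$ are
the functions $\det F(g)$, where
\begin{equation}
F(u)=u^k\prod_{\pm}\Bigl[e^{\gamma^\pm(u^{\pm1}-1)}\prod_r
\frac{1+\beta_r^\pm(u^{\pm1}-1)}{1-\alpha_r^\pm(u^{\pm1}-1)}\Bigr].
\label{eq:EV}
\end{equation}
Here $k\in\Z$, the other parameters are nonnegative and summable, and $\beta_r^\pm\le1$.
This is the Edrei--Voiculescu theorem \cite{Edr}, \cite{Voi}, \cite{VK}, \cite{Boy}.
Its classical proofs begin by diagonalizing $g$, and continue with total positivity
or with asymptotics of Schur functions.

\sm

{\bf\punct Functions on colligations.\label{ss:coll}}
Let $\U(m\infty)$ be the union of the unitary groups of the spaces $\C^m\otimes\C^N$.
Consider its elements up to conjugation by matrices $1_m\otimes u$. These classes
are the colligations of \cite{Ner} with $\alpha=0$ (for $\alpha>0$ see Subsection
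\ref{ss:alpha}). Their product $g\circ h$ is obtained by putting $g$ and $h$ on
disjoint sets of sites. Let $g^{[j]}$ be the sum of $j$ copies of $g$, and let $\wt S=S\otimes1_N$.
The polynomials
\begin{equation}
p_{g^{[j]}}(S)=\det(1-g^{[j]}\wt S),\qquad S\in\Mat(jm),
\label{eq:p}
\end{equation}
are multiplicative in $g$, and by \cite{Ner} they determine the class of $g$.

A {\it spherical function} is an extreme point of the set of continuous positive definite
functions on $\U(m\infty)$ that are constant on these classes and equal $1$ at the unit.
A function from this set is extreme if and only if $\phi(g\circ h)=\phi(g)\phi(h)$,
see \cite{Ols90}, \cite{Ner-faa}. We look for the analog of (\ref{eq:EV}).
For $m\ge2$ there is no diagonal form to start from, since a class is a collection of
$m^2$ matrices up to simultaneous conjugation.

\sm

{\bf\punct Unitary groups over an algebra.}
We solve a wider problem. Let $\cA$ be a separable real Banach algebra with unit and
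with a continuous involution $a\mapsto a^*$. No positivity of the involution is assumed.
For sites $i\ne j$ put
$$
\xi_{ij}(a)=a\,e_{ij}-a^*e_{ji}.
$$
For a finite set $I$ of sites, let $G(I)$ be the closed group of matrices over $\cA$
generated by all $\exp\xi_{ij}(a)$ with $i,j\in I$. Let $G=\bigcup G(I)$.
This group contains $K=\SO(\infty)$. For $\cA=\Mat(m)\oplus\C$ we get
$\SU(m\infty)\times\SU(\infty)$. Other semisimple finite-dimensional algebras give
products of compact and noncompact classical groups, and algebras of functions give
current groups.

By a {\it representation} of $G$ we mean a projective unitary representation, strongly
continuous on each $G(I)$. Equivalence is projective equivalence. A representation is
{\it tame} if on $K$ it lifts to a linear representation in which the vectors fixed by
at least one of the subgroups $\SO(\{n,n+1,\dots\})$ are dense. A representation that is
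admissible in Olshanski's sense for a larger subgroup, such as the diagonal
$\U(\infty)$, is tame. The semigroups of colligations act in such representations, and
this is the reason for which they were introduced.

\sm

{\bf\punct Earlier work.}
Olshanski \cite{Ols90} constructed large families of irreducible representations of
infinite-dimensional symmetric pairs by means of Howe duality. Spherical functions of
symmetric pairs are known, see \cite{Ols90}, \cite{Pic}. The closest completeness
theorems are due to Nessonov. He classified the admissible representations of the three
complex classical groups \cite{Nes1}, and the spherical representations of a product of
copies of $\GL(\infty)$ with the diagonal unitary subgroup \cite{Nes2}. His method
relies on triangular subgroups and motion groups, which $\U(m\infty)$ does not contain.
The general non-symmetric pairs were introduced by Neretin \cite{Ner-faa}. We know of no
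published description of the spherical functions of Subsection \ref{ss:coll} for $m\ge2$.
For current groups there are three classical constructions: fermionic representations
\cite{PS}, energy representations \cite{Ara}, \cite{GGV}, and evaluation at points.

\sm

{\bf\punct The aim of the paper.}
Theorem \ref{th:sph} lists all spherical functions on colligations.
Theorem \ref{th:main} lists all irreducible tame representations of $G$, for every $\cA$.
The constructions that occur in it are classical; the point is that there are no others.
The answer is given in terms of Fredholm modules. We do not classify those, since
already for colligations this contains the problem of tuples of matrices up to conjugation.

Several ideas are borrowed. The extension from $\SO(\infty)$ to $\U(\infty)$ is
Olshanski's holomorphic extension \cite{Ols90}. Lemma \ref{l:tail} imitates Fernique's
rotation argument \cite{Fer}. Lemma \ref{l:B} is the coordinatization of root graded Lie
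algebras \cite{BM}. Lemma \ref{l:triple} is a form of the structure theory of
$H^*$-algebras and ternary rings \cite{Amb}, \cite{Zet}. Discreteness and integrality are
deduced from positivity, as in Okounkov's work on the symmetric group \cite{Oko}.
Harmonic vectors are used as in \cite{KV}.

\sm

{\bf\punct Plan.} The constructions and the two theorems are in Section 2, and the
proofs are in Section 3. Section 4 treats colligations with $\alpha>0$ and two
examples with infinite-dimensional $\cA$.

\section{Fock representations}

{\bf\punct Spherical functions.}
Let $W=(\C^m\otimes\ell_2)\oplus\ell_2$. For $g\in\U(mN)$ let $\wh g=g^{[\infty]}\oplus1$,
an operator in $W\otimes\C^N$. A {\it frame of sign} $\epsilon=\pm1$ is a pair of
operators $C$, $D$ in $W$ such that $C-1$ is of trace class, $D$ is Hilbert--Schmidt, and
$C^\dagger C-\epsilon D^\dagger D=1$. For a frame, and for a Hilbert--Schmidt
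operator $Z$ in $W$, put
\begin{align*}
\Delta_{C,D}(g)&=\det\bigl[(\wt C^\dagger\wh g\,\wt C-\epsilon\,\wt D^\dagger\wh g\,\wt D)\,\wh g^{\,-1}\bigr],\\
E_Z(g)&=\exp\tr\bigl(\wt Z^\dagger\wh g\,\wt Z\,\wh g^{\,-1}-\wt Z^\dagger\wt Z\bigr).
\end{align*}
Neither expression changes when $N$ is increased.

\begin{theorem}
\label{th:sph}
The spherical functions on $\U(m\infty)$ are exactly the functions
\begin{equation}
\phi(g)=(\det g)^k\,E_Z(g)\,\frac{\Delta_{C_-,D_-}(g)}{\Delta_{C_+,D_+}(g)},
\label{eq:sph}
\end{equation}
where $k\in\Z$, the operator $Z$ is Hilbert--Schmidt, and $(C_\pm,D_\pm)$ is a frame of sign $\pm1$.
\end{theorem}

The proof is given in Subsection \ref{ss:proof-sph}.

\sm

{\sc Remark.} Suppose $C-1$ and $D$ have finitely many nonzero entries. The identity
$\det(1+AB)=\det(1+BA)$ turns $\Delta_{C,D}(g)$ into a power of $\det g$ times
$$
\det\bigl(1+(g^{[j]}-1)\wt T\bigr)=p_{g^{[j]}}(S)/p_{1^{[j]}}(S),\qquad S=T(T-1)^{-1},
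$$
for some $T\in\Mat(jm)$. (If $T-1$ is singular, $S$ is a point at infinity of the
Grassmannian.) So the polynomials (\ref{eq:p}) take the place of the linear factors
in (\ref{eq:EV}). \hfill$\lozenge$

\sm

{\bf\punct Fredholm modules.}
We return to a general $\cA$. Identify $X\otimes X$ with the antilinear Hilbert--Schmidt
operators in a Hilbert space $X$, by $(x\otimes y)u=\la y,u\ra x$. The flip is denoted by
$Z\mapsto Z^T$. A {\it Fredholm module of sign} $\epsilon$ is a Hilbert space $X$ with a
continuous unital homomorphism $a\mapsto A(a)+Z(a)$ from $\cA$ to the real-linear
operators in $X$, where $A(a)$ is complex linear, $Z(a)\in X\otimes X$, and
$$
A(a^*)=A(a)^\dagger,\qquad Z(a^*)=-\epsilon Z(a)^T.
$$
For $\epsilon=-1$ this is a real form of the odd $2$-summable modules of Connes \cite{Con}.
A module is {\it reduced} if it has no nonzero closed complex submodule on which all
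$Z(a)$ vanish.

The group $G$ acts in $X\otimes L$ by real-linear operators with Hilbert--Schmidt
antilinear parts. They are symplectic for $\epsilon=1$ and orthogonal for $\epsilon=-1$.
By the theorems of Shale and Shale--Stinespring (see \cite{Ber}, \cite{Ner-book}), we get
a representation of $G$ in $S(X\otimes L)$, respectively $\Lambda(X\otimes L)$.
In terms of creation and annihilation operators, $\xi_{ij}(a)$ acts as
\begin{equation}
\sum_{\alpha,\beta}\bigl(A(a)_{\alpha\beta}\,c^\dagger_{\alpha i}c_{\beta j}
+Z(a)_{\alpha\beta}\,c^\dagger_{\alpha i}c^\dagger_{\beta j}\bigr)-\text{adjoint}.
\label{eq:quadratic}
\end{equation}

{\bf\punct Derivations.}
Let $\cZ_0$ be a Hilbert space with commuting left and right continuous unital
$*$-actions of $\cA$, and with a unitary involution $\sigma$ such that
$\sigma(az)=\sigma(z)a^*$. By a {\it derivation} we mean such a space together with a
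continuous real-linear map $\partial:\cA\to\cZ_0$ whose image generates $\cZ_0$ as a closed
complex bimodule, and such that
$$
\partial(ab)=a\,\partial b+\partial a\,b,\qquad \sigma\partial a=-\partial(a^*).
$$
Let $\cE$ be the space of square summable matrices $\zeta$ over $\cZ_0$ with
$\zeta_{ji}=\sigma\zeta_{ij}$. The group $G$ acts in $\cE$ by the affine isometries
$\zeta\mapsto g\zeta g^{-1}+2^{-1/2}\partial g\cdot g^{-1}$. Through Weyl operators it
therefore acts in $S(\cE)$.

\sm

{\bf\punct Tensor representations.}
For $q\ge0$, a {\it $q$-module} is a Hilbert space $Y$ with $q$ commuting continuous unital
$*$-representations of $\cA$, and with a unitary representation of $S_q$ that permutes them.
Then $G$ acts in $T_Y=(Y\otimes L^{\otimes q})^{S_q}$. If $\dim\cA<\infty$ and $Y$ is
irreducible, then $T_Y=\bigotimes_r S^{\lambda_r}(Y_r\otimes L)$, where $Y_r$ runs over the
irreducible $*$-representations of $\cA$.

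\sm

{\bf\punct The classification.}
A {\it datum} $\cX=(X_+,X_-,\partial)$ consists of reduced Fredholm modules $X_\pm$ of
signs $\pm1$ and a derivation. Any of the three may be zero. Put
$$
\cF=S(X_+\otimes L)\otimes\Lambda(X_-\otimes L)\otimes S(\cE).
$$
Let $\Gamma$ be the product of the groups of unitary automorphisms of the modules $X_+$
and $X_-$. It acts in $\cF$ and commutes with $G$. For an irreducible representation $\tau$
of $\Gamma$ and a $q$-module $Y$, put
$$
\pi(\cX,\tau,Y)=\Hom_\Gamma(\tau,\cF)\otimes T_Y .
$$
This representation is clearly tame.

\begin{theorem}
\label{th:main}
{\rm a)} The group $\Gamma$ is a product of at most countably many compact classical groups.
If $Y$ is irreducible, then $\pi(\cX,\tau,Y)$ is nonzero and irreducible.

\sm

{\rm b)} Every irreducible tame representation of $G$ has this form, and the triple
$(\cX,\tau,Y)$ is unique up to isomorphism.

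\sm

{\rm c)} If $\dim\cA<\infty$, then every tame factor representation of $G$ is a multiple of an
irreducible one.
\end{theorem}

The proof occupies Subsections \ref{ss:particles}--\ref{ss:end}.

\section{Proofs}

{\bf\punct Particles.\label{ss:particles}}
We use the theorem of Kirillov and Olshanski (\cite{Ols78}, see also \cite{Neeb}):
{\it a tame representation of $K$ is a direct sum of representations $S^\lambda(L)$, and
these are irreducible and pairwise inequivalent.} So the space of a tame representation
$\pi$ of $G$ has the form
\begin{equation}
\cH=\bigoplus_{p\ge0}(\cM_p\otimes L^{\otimes p})^{S_p},
\label{eq:H}
\end{equation}
and the action of $K$ extends to the unitary group $\U(L)$ with the same commutant.
In particular, permutations of sites act in $\cH$.

Let $h_{ij}$ be the operator of the matrix unit $e_{ij}$ in the corresponding action of
the Lie algebra. We regard $h_{ii}$ as the {\it number of particles} at the site $i$.
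Joint eigenspaces of all $h_{ii}$ are called {\it weight spaces}, and $\cD$ denotes their
algebraic sum. A site $i$ is {\it empty} for $v$ if $h_{ii}v=0$.

For a finite set $I$, let $\cR(I)$ be the von Neumann algebra generated by $\U(\C^I)$ and
by the operators representing $G(I)$. Let $\Pi_I$ be the projection on the vectors for
which all sites of $I$ are empty.

\begin{lemma}
\label{l:local}
{\rm a)} If $I\cap J=\varnothing$, then $\cR(I)$ and $\cR(J)$ commute.

{\rm b)} If $\pi$ is a factor representation, then for $R\in\cR(I)$ there is a number
$\omega(R)$, unchanged by permutations of sites, such that
\begin{equation}
\Pi_IR\,\Pi_I=\omega(R)\,\Pi_I.
\label{eq:cluster}
\end{equation}
\end{lemma}

{\sc Proof.} a) We may assume $|I|\ge3$. The element $\exp\xi_{ij}(a)$ is the commutator
of $\exp\xi_{ij}(a/2)$ and a diagonal matrix from $\SO(I)$. Hence $G(I)$ has no nontrivial
continuous characters, and the operators representing $G(I)$ and $G(J)$ commute exactly.
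Now enlarge $I$, $J$ to disjoint infinite sets. By the Kirillov--Olshanski theorem, the
orthogonal and unitary groups of an infinite set generate the same von Neumann algebra.

b) Conjugate $R$ by permutations that move $I$ to infinity. By a), the matrix element
between $v,v'\in\cD$ is the same for all positions of $I$ that are empty for $v$ and $v'$.
So the conjugates converge weakly. By a) the limit is central, hence scalar.
\hfill$\square$

\sm

From now on $\pi$ is a tame representation that satisfies (\ref{eq:cluster}).

\sm

{\bf\punct The number of particles has finite variance.}

\begin{lemma}
\label{l:tail}
For $g\in G$ and $v\in\cD$, the vector $\pi(g)v$ lies in the domain of $\sum_i h_{ii}$.
\end{lemma}

{\sc Proof.} Let $v$ be a unit weight vector with $d$ particles, and let $g$ and $v$ involve
only the first $n$ sites. Take $N=d+3$ consecutive blocks of $n$ sites, and let $\cN_r$ be
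the number of particles in the $r$-th block. Let $U$ represent the product of the copies of
$g$ in all the blocks. It commutes with the perfect group $\SO(N)$ that mixes the blocks. Put
$$
f(t)=\|1_{\cN_1\ge t}\,\pi(g)v\|,\qquad
f_0(t)^2=\omega\bigl(\pi(g)^{-1}1_{\cN_1\ge t}\,\pi(g)\bigr).
$$
Both functions tend to $0$. Fix $s$ with $f_0(s)<1$. Below, $C$ and $c$ are positive
constants independent of $t$.

Let $w=Uv$, and let $w'$ be its projection on the subspace where $\cN_1\ge t$ and
$\cN_r<s$ for all $r>1$. By (\ref{eq:cluster}), $\|w'\|=cf(t)$. Let $k\in\SO(N)$ send the
first basis vector to $N^{-1/2}(1,\dots,1)$. Let $\Theta$ be the projection on the subspace
where all $\cN_r\ge t/2N$. The vector $kv$ is a finite sum of weight vectors, each with at
least two empty blocks. Hence (\ref{eq:cluster}) gives
$$
\|\Theta kw\|=\|\Theta Ukv\|\le Cf_0(t/2N)^2 .
$$
Next, consider the component of $w'$ in $\cM_p\otimes L^{\otimes p}$, where $p\ge t$.
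It is an orthogonal sum of at most $(p+1)^{Ns}$ vectors, in each of which $p-Ns$ specified
tensor factors lie in the first block. After $k$ is applied, these factors are distributed
over the blocks independently and uniformly. Hoeffding's inequality gives
$\|(1-\Theta)kw'\|\le Ce^{-ct}\|w'\|$. Since $\|w'\|^2=\la kw,kw'\ra$, we obtain
$$
f(t)\le Cf_0(t/2N)^2+Ce^{-ct}.
$$
Placing all the blocks on empty sites, we get the same bound for $f_0(t)$. So for large $t$
we have $f_0(t)\le(2N)^{-3}f_0(t/2N)+Ce^{-ct}$. Hence $f_0(t)=O(t^{-2})$ and
$f(t)=O(t^{-4})$. \hfill$\square$

\sm

{\bf\punct Generators.}
A one-parameter subgroup $\exp t\xi$ of $G(I)$ has a skew-adjoint generator $\wh\xi$,
defined up to an additive constant. By Lemma \ref{l:local}.a, the operator
$\rho_j=(-1)^{h_{jj}}$ implements the change of sign of the $j$-th coordinate.
Denote by $a_{ij}$ the unique generator of $\exp t\xi_{ij}(a)$ that anticommutes with
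$\rho_j$. Conjugation by the involution $\rho_i\rho_j$ can only add a constant to $a_{ij}$,
and so fixes it. Thus $a_{ij}$ also anticommutes with $\rho_i$, and
$a_{ji}=-(a^*)_{ij}$. Clearly $1_{ij}=h_{ij}-h_{ji}$.

\begin{lemma}
\label{l:gen}
The operators $a_{ij}$ are defined on $\cD$ and preserve it. On each weight space they are
bounded and depend linearly and continuously on $a$. For distinct $i,j,k$ we have
$[a_{ik},b_{kj}]=(ab)_{ij}$.
\end{lemma}

{\sc Proof.} Let $\frg$ be the set of those $\xi$ for which $\wh\xi$ is defined on $\cD$.
Suppose first that $\pi$ is linear. For $\xi_1,\xi_2\in\frg$, put
$g_n=e^{t\xi_1/n}e^{t\xi_2/n}$, and pass to the limit in
$\pi(g_n^n)v-v=\sum_{r<n}\pi(g_n^r)(\pi(g_n)v-v)$. We get
$$
\pi(e^{t(\xi_1+\xi_2)})v-v=\int_0^t\pi(e^{s(\xi_1+\xi_2)})(\wh\xi_1v+\wh\xi_2v)\,ds .
$$
So $\frg$ is a vector space, and the map $\xi\mapsto\wh\xi v$ is linear. The same integral
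formula shows that this map is closed. For projective $\pi$, apply the argument to the
linear representation $\pi\otimes\ov\pi$ and the space $\cD\otimes\ov\cD$. We find that
$\frg$ is a vector space and that $\wh\xi$ is linear in $\xi$ up to constants.
In each identity below the constant vanishes, because both sides anticommute with
the same product of operators $\rho_j$.

For $g\in G(\{i,k\})$ we have
\begin{equation}
g\,\xi_{kj}(b)\,g^{-1}=\xi_{ij}(g_{ik}b)+\xi_{kj}(g_{kk}b).
\label{eq:Ad}
\end{equation}
For $b=1$ this element lies in $\frg$, by Lemma \ref{l:tail}. Take $g=\exp\xi_{ik}(\pm a)$
and subtract; this gives $\xi_{ij}(g_{ik})\in\frg$. By the inverse function theorem, the
elements $g_{ik}=a+O(\|a\|^3)$ fill a neighborhood of $0$. So all $\xi_{ij}(a)$ lie in
$\frg$. Boundedness and continuity follow from the closed graph theorem.

Let $v$ be a weight vector with $p$ particles, and let $w=a_{ij}v$. By Lemma
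\ref{l:local}.a, all particles of $v$ and $w$ lie in some interval $[1,n]$ containing $i,j$.
Let $k_\theta\in K$ be the rotation by $\theta$ in all the planes $(r,r+n)$, $r\le n$. Then
$k_\theta w=(k_\theta a_{ij}k_\theta^{-1})k_\theta v$ is a trigonometric polynomial of degree
at most $p+2$. On the other hand, $\la k_\theta w,w\ra=\sum_q\|w_q\|^2\cos^q\theta$, where
$w_q$ is the component with $q$ particles. Hence $w_q=0$ for $q>p+2$, and $w\in\cD$.

Finally, take $g=\exp t\xi_{ik}(a)$ in (\ref{eq:Ad}). For $v,v'\in\cD$ we get
$$
\la e^{ta_{ik}}b_{kj}v,v'\ra=-\la e^{ta_{ik}}v,\bigl((g_{ik}b)_{ij}+(g_{kk}b)_{kj}\bigr)v'\ra .
$$
Differentiation at $t=0$ gives the commutation relation. \hfill$\square$

\sm

{\bf\punct Adjoining a projection.}
Let $\cB$ be the complex algebra obtained from $\cA\otimes\C$ by freely adjoining an
idempotent $P$. Put $Q=1-P$. The involution of $\cA$ extends to an antilinear involution
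$\dagger$ of $\cB$ with $P^\dagger=P$. It also extends to a linear involution $t$ with $P^t=Q$.

\begin{lemma}
\label{l:B}
The maps $a\mapsto a_{ij}$ extend uniquely to linear maps from $\cB$ to operators in $\cD$
such that $P_{ij}=h_{ij}$ and, for distinct $i,j,k,l$,
\begin{equation}
[b_{ik},c_{kj}]=(bc)_{ij},\qquad [b_{ij},c_{kl}]=0.
\label{eq:St}
\end{equation}
We have $(b^t)_{ij}=-b_{ji}$ and $(b^\dagger)_{ij}=(b_{ji})^\dagger$. The operator $b_{ij}$ commutes
with $h_{kk}$, and permutations act on its indices.
\end{lemma}

{\sc Proof.} Consider families $x=(x_{ij})_{i\ne j}$ of operators in $\cD$ with
$$
[1_{ik},x_{kj}]=x_{ij}=[x_{ik},1_{kj}].
$$
Call a set of such families {\it local} if it contains $1$, and $[x_{ij},y_{kl}]=0$ for
all its members $x,y$. The families $a\in\cA$ and $P$ form a local set.
For $x,y$ in a local set, the Jacobi identity gives
$$
[x_{ik},y_{kj}]=[[x_{il},1_{lk}],y_{kj}]=[x_{il},y_{lj}].
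$$
So $(xy)_{ij}:=[x_{ik},y_{kj}]$ does not depend on $k$. The same identity gives
$[[x_{ik},y_{kl}],z_{lj}]=[x_{ik},[y_{kl},z_{lj}]]$, which is associativity. Since $k$ can
always be taken to be a new site, the set remains local when $xy$ is added to it. We get
an associative algebra with unit, and hence a homomorphism from $\cB$. The remaining
properties hold for the generators and pass to products. \hfill$\square$

\sm

If $b\in P\cB$, then $b_{ij}=[h_{ik},b_{kj}]$, so $b_{ij}$ adds one particle at $i$.
If $b\in Q\cB$, then $b_{ij}=[b_{kj},h_{ki}]$ removes one. Applying $t$, we get the effect at $j$.
Thus $z\in P\cB Q$ creates particles at $i$ and $j$, an element $y\in Q\cB P$ annihilates
them, and $b\in P\cB P$ moves a particle from $j$ to $i$. The corner $Q\cB Q$ is
$(P\cB P)^t$. If $k,l$ are two further sites, empty for $v$, then (\ref{eq:St}) gives
\begin{equation}
z_{ij}v=h_{ik}h_{jl}z_{kl}v,\qquad b_{ij}v=h_{ik}b_{kl}h_{lj}v,\qquad y_{ij}v=y_{kl}h_{ki}h_{lj}v .
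\label{eq:fresh}
\end{equation}

{\bf\punct The space of pairs.}
A product of operators $b_{ij}$, applied to a vector of $\cD$, is an iterated limit of
products of difference quotients. So (\ref{eq:cluster}) holds for such products, and the
auxiliary sites in them can be chosen empty. Hence there is a positive semidefinite form on
$P\cB Q$ satisfying the first of the following rules. The other two follow from
(\ref{eq:St}). For $z,w\in P\cB Q$ and $b\in P\cB P$,
\begin{align}
(w_{ij})^\dagger z_{ij}v&=\la z,w\ra v &&\text{if $i,j$ are empty for $v$},\label{eq:R1}\\
(w_{kl})^\dagger z_{il}v&=-(zw^\dagger)_{ik}v&&\text{if $l$ is empty for $v$},\label{eq:R2}\\
b_{ik}z_{kj}v&=(bz)_{ij}v&&\text{if $k$ is empty for $v$}.\label{eq:R3}
\end{align}
Let $\cZ$ be the Hilbert space defined by this form. By (\ref{eq:fresh}) and
(\ref{eq:R1}), the operators $z_{ij}$ make sense for all $z\in\cZ$.

Put $\sigma z=-z^t$. Then $(\sigma z)_{ij}=z_{ji}$, so $\sigma$ is a unitary involution.
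By (\ref{eq:R3}), left multiplication is a $\dagger$-representation of $P\cB P$ by bounded
operators in $\cZ$. The same holds for right multiplication by $Q\cB Q$, since
$\sigma(zc)=c^t\sigma z$. For a unit vector $v$ with $i,j,k,l$ empty, the three rules give
$$
\la zw^\dagger u,y\ra=-\la z_{il}u_{kj}v,\,w_{kl}y_{ij}v\ra .
$$
So the product $\{zwu\}=zw^\dagger u$ extends to $\cZ$, and
\begin{equation}
\begin{gathered}
\|\{zwu\}\|\le\|z\|\,\|w\|\,\|u\|,\qquad
\la\{zwu\},y\ra=\la u,\{wzy\}\ra=\la z,\{yuw\}\ra,\\
\{\{zwu\}xy\}=\{z\{xuw\}y\}=\{zw\{uxy\}\}.
\end{gathered}
\label{eq:triple}
\end{equation}

{\bf\punct Decomposition of the space of pairs.}

\begin{lemma}
\label{l:triple}
A Hilbert space with a product satisfying {\rm(\ref{eq:triple})} is an orthogonal sum
$\cZ_0\oplus\bigoplus_s\cZ_s$ with the following properties. A product vanishes unless all
its factors lie in one $\cZ_s$, $s\ne0$. Each such $\cZ_s$ is a Hilbert tensor product
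$X_s\otimes X'_s$ with the scalar product multiplied by a number $\nu_s>0$, and
\begin{equation}
\{x\otimes y,\ x_1\otimes y_1,\ x_2\otimes y_2\}
=-\epsilon_s\la y,y_1\ra\la x_2,x_1\ra\,x\otimes y_2,\qquad\epsilon_s=\pm1 .
\label{eq:HS}
\end{equation}
\end{lemma}

{\sc Proof.} Call a closed subspace an ideal if it contains every product having a factor in
it. By (\ref{eq:triple}), the orthogonal complement of an ideal is an ideal. So it suffices
to find one ideal of the form (\ref{eq:HS}) whenever the product is nonzero.

By polarization, some self-adjoint operator $T=\{zz\,\cdot\}$ is nonzero. Since
$T^2=\{(Tz)z\,\cdot\}$, we have $Tz\ne0$. The cube of $f(T)z$ equals $Tf(T)^3z$ for real
polynomials $f$, and by continuity for indicator functions. Hence the spectral measure
$\mathsf m$ of $T$ at $z$ satisfies $\int_Bt^2\,d\mathsf m\le\mathsf m(B)^3$ for all Borel sets
$B$. So $\mathsf m$ has an atom different from $0$. Rescaling the corresponding component of
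$z$, we get $e\ne0$ with $\{eee\}=\eta e$, where $\eta=\pm1$.

The operators $\ell=\eta\{ee\,\cdot\}$ and $r=\eta\{\cdot\,ee\}$ are commuting orthogonal
projections. The space $\cC=\ell r\cZ$ is an algebra with product $\eta\{xey\}$, involution
$\eta\{exe\}$ and unit $e$. Left multiplication identifies it with a $C^*$-algebra whose norm
is equivalent to a Hilbert norm. Hence $\dim\cC<\infty$. Replacing $e$ by a minimal projection
of $\cC$, we may assume that $\ell r\cZ=\C e$.

Put $\nu=\|e\|^2$, $X=r\cZ$, $X'=\ell\cZ$, and equip $X$, $X'$ with the scalar product
$(\cdot,\cdot)=\nu^{-1}\la\cdot,\cdot\ra$. For $x,x_1\in X$ and $y,y_1\in X'$, the products
$\{ex_1x\}$ and $\{yy_1e\}$ lie in $\C e$. Pairing them with $e$, we find
$$
\{ex_1x\}=\eta(x,x_1)e,\qquad\{yy_1e\}=\eta(y,y_1)e .
$$
These formulas and (\ref{eq:triple}) show that the map $x\otimes y\mapsto\eta\{xey\}$
multiplies scalar products by $\nu$, and that (\ref{eq:HS}) holds with $\epsilon=-\eta$.
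The image is an ideal. Indeed, the operators $\{zw\,\cdot\}$ preserve $X$, the operators
$\{\cdot\,wu\}$ preserve $X'$, and $\{z\{xey\}u\}=\eta\{\{zye\}e\{exu\}\}$.
\hfill$\square$

\sm

The $\cZ_s$ with $s\ne0$ are the minimal ideals with nonzero product, so the decomposition
is canonical. From now on the letter $s$ refers only to them. Left multiplications commute
with the operators $\{\cdot\,wu\}$. Hence $P\cB P$ preserves each summand, and acts on
$\cZ_s$ through $X_s$. The elements $zw^\dagger$ approximate every finite rank operator in any
one $X_s$, extended by zero to the others. So the modules $X_s$ are irreducible and pairwise
inequivalent.

The involution $\sigma$ reverses products, so it maps $\cZ_s$ to some $\cZ_{\bar s}$ and
exchanges the tensor factors. We have $\nu_{\bar s}=\nu_s$ and $\epsilon_{\bar s}=\epsilon_s$.
We can identify $X'_s$ with $X_{\bar s}$ in such a way that
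$$
\sigma(x\otimes y)=\epsilon_s\kappa_s\,y\otimes x,\qquad\kappa_s=\pm1,\qquad
\kappa_s=1\text{ if }s\ne\bar s .
$$

\begin{lemma}
\label{l:module}
Let $P\cB P$ act in a Hilbert space $V$ by a $\dagger$-representation with bounded operators,
and suppose that the operator of $zw^\dagger$ has norm at most $\|z\|\,\|w\|$. Then
$V=V_0\oplus\bigoplus_sX_s\otimes V_s$, where all $zw^\dagger$ vanish on $V_0$.
On $V_0$ the map $a\mapsto PaP$ is a $*$-representation of $\cA$, and it determines the action.
\end{lemma}

{\sc Proof.} The operator $\theta(z,w)$ of $zw^\dagger$ extends to $z,w\in\cZ$. We have
$\theta(z,w)^\dagger=\theta(w,z)$, $b\,\theta(z,w)=\theta(bz,w)$, and
$$
\theta(z,w)\theta(u,y)=\theta(\{zwu\},y)=\theta(z,\{yuw\}).
$$
In particular $\theta(z,w)^\dagger\theta(z,w)=\theta(\{wzz\},w)$. So $\theta$ vanishes on $\cZ_0$
and on pairs from different summands. For a unit vector $y_0\in X'_s$, the displayed identity
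and (\ref{eq:HS}) give
$\theta(x\otimes y,x_1\otimes y_1)=\la y,y_1\ra\,\theta(x\otimes y_0,x_1\otimes y_0)$.
They also show that the operators $-\epsilon_s\theta(x\otimes y_0,x_1\otimes y_0)$ multiply as the rank
one operators $\la\cdot,x_1\ra x$. This gives the decomposition. The last assertion follows
from $PabP-PaPbP=(PaQ)(Pb^*Q)^\dagger$. \hfill$\square$

\sm

{\bf\punct Harmonic vectors and integrality.}
For a finite set $I$, let $\cH(I)$ be the weight space with one particle at each site of $I$
and no other particles. Note that $\cH([1,p])\simeq\cM_p$. A vector of $\cH(I)$ is
{\it harmonic} if it is killed by all $(z_{ij})^\dagger$. For the smallest $p$ with
$\cM_p\ne0$, all vectors of $\cH([1,p])$ are harmonic.

Take $k>p$. By (\ref{eq:St}), the maps $b\mapsto h_{rk}b_{kr}$, $r\le p$, are $p$ commuting
$\dagger$-representations of $P\cB P$ in $\cH([1,p])$. They are permuted by $S_p$ and preserve
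harmonic vectors. By (\ref{eq:R2}), Lemma \ref{l:module} applies to each of them. Apply it at
all sites, and decompose the multiplicity spaces under permutations. We find that
$\cH([1,p])$ is a direct sum of modules
$$
\cL(\mu,Y)=\Ind_{\prod S_{p_s}\times S_q}^{S_p}
\Bigl(\bigotimes\nolimits_s\bigl(X_s^{\otimes p_s}\otimes[\lambda_s]\bigr)\otimes Y\Bigr).
$$
Here $Y$ is a $q$-module and $\mu=(\mu_s)$ is a collection of Young diagrams, almost all empty.
We put $p_s=|\mu_s|$, with $\lambda_s=\mu_s$ if $\epsilon_s=1$ and $\lambda_s=\mu'_s$ if
$\epsilon_s=-1$. The module $\cL(\mu,Y)$ determines $\mu$ and $Y$, and it is irreducible
if and only if $Y$ is.

\begin{lemma}
\label{l:int}
The numbers $\nu_s$ are integers, and $\nu_s$ is even if $\kappa_s=-1$. If a nonzero
$\cL(\mu,Y)$ consists of harmonic vectors, then
\begin{equation}
\nu_s\ge\begin{cases}
(\mu_s')_1+(\mu_{\bar s}')_1& \text{if } s\ne\bar s,\\
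(\mu_s')_1+(\mu_s')_2& \text{if } s=\bar s,\ \kappa_s=1,\\
2(\mu_s')_1& \text{if } s=\bar s,\ \kappa_s=-1.
\end{cases}
\label{eq:Weyl}
\end{equation}
\end{lemma}

{\sc Proof.} Fix $s$ and omit it from $\nu$, $\epsilon$, $\kappa$. In this proof we twist the
action of permutations, multiplying each transposition by $\epsilon$. For a set $C$ of sites,
the alternating sum $\Alt_C$ of the permutations of $C$ is a nonnegative operator.

Take $e=x\otimes y\in\cZ_s$ with unit vectors $x$, $y$, and with $y=x$ if $s=\bar s$.
Then $\|e\|^2=\nu$. By (\ref{eq:R2}) and (\ref{eq:HS}), the operator $(e_{kl})^\dagger e_{il}$
moves a particle in the state $x$ from $k$ to $i$, and multiplies by $\epsilon$.
In particular, $(e_{kl})^\dagger e_{il}e_{kj}v=\epsilon\,e_{ij}v$.

Let $u=e_{i_1j_1}\cdots e_{i_nj_n}v$, where $\|v\|=1$ and the $2n$ sites are distinct and empty
for $v$. For a permutation of $i_1,\dots,i_n$ with $c$ cycles, the matrix element at $u$ is
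$\nu^c$. So
$$
0\le\la\Alt_{\{i_1,\dots,i_n\}}u,u\ra=\nu(\nu-1)\cdots(\nu-n+1)
$$
for all $n$, and $\nu$ is an integer.

If $\kappa=-1$, then $u$ is alternating in each pair $i_r,j_r$. Its alternation over all $2n$
sites is a positive multiple of a sum $F_n$ over perfect matchings. A matching that does not
contain $\{i_n,j_n\}$ is obtained from one that does by transposing $i_n$ with one of the
$2n-2$ other sites. Hence $(e_{i_nj_n})^\dagger F_n=(\nu-2n+2)F_{n-1}$. So
$\nu(\nu-2)\cdots(\nu-2n+2)\ge0$ for all $n$, and $\nu$ is even.

For (\ref{eq:Weyl}), fill the diagrams with sites. Choose a unit vector $v\in\cL(\mu,Y)$ that is
alternating in each column of $\mu_s$ and $\mu_{\bar s}$, and whose particles of types $s$
and $\bar s$ are in the states $x$ and $y$. Let $C$ be the first column of $\mu_s$. Let $C'$ be
the first column of $\mu_{\bar s}$, the second column of $\mu_s$, or $C$ itself, in the three
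cases of (\ref{eq:Weyl}). Put $u=e_{ij}v$, with $i,j$ empty for $v$. For $r\in C$ and
$r'\in C'$, the transpositions $(ir)$ and $(jr')$ have matrix element $1$ at $u$.
For $r\ne r'$ their product has matrix element $0$, because $v$ is harmonic.
Apply $\Alt_{C\cup i}\Alt_{C'\cup j}$ in the first two cases, and $\Alt_{C\cup\{i,j\}}$ in the
third. The identity and the permutations just listed contain a system of coset representatives.
So the matrix element is a positive multiple of $\nu-|C|-|C'|$. \hfill$\square$

\sm

{\bf\punct The same objects in Fock space.\label{ss:model}}
Let $\cX$ be a datum. The algebra $\cB$ acts in the complexification
$X_\epsilon\oplus\ov X_\epsilon$ of $X_\epsilon$, with $P$ projecting on the first summand.
It also maps to upper triangular matrices by
$$
a\mapsto\begin{pmatrix}a&\partial a\\0&a\end{pmatrix},\qquad
P\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$
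Taking upper right blocks, we get a map
$$
\iota:P\cB Q\to(X_+\otimes X_+)\oplus(X_-\otimes X_-)\oplus\cZ_0 .
$$
In $\cF\otimes T_Y$, let $z_{ij}$ create the pair $\iota(z)$. Its first two components are created as
in (\ref{eq:quadratic}), and the component $z_0\in\cZ_0$ as the vector
$2^{-1/2}(z_0e_{ij}+\sigma z_0\,e_{ji})\in\cE$. For $b\in P\cB P$, let $b_{ij}$ move a particle and
apply to it the upper left block of $b$. The canonical commutation and anticommutation relations give
(\ref{eq:St}), so these are the operators of Lemma \ref{l:B}. Rule (\ref{eq:R1}) holds with the
form $\la\iota z,\iota w\ra$. On vectors with $p$ particles the norm of $a_{ij}$ is $O(p+1)$.
So $\cD$ consists of analytic vectors, and is a core for $a_{ij}$.

Thus $\cZ$ is the closure of the image of $\iota$. On $X_\epsilon\otimes X_\epsilon$ we have
$\{zwu\}=-\epsilon\,zw^Tu$ and $\sigma z=\epsilon z^T$. On $\cZ_0$ the product is zero.
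So an element with zero cube lies in $\cZ_0$, and products are orthogonal to $\cZ_0$.
Since $\partial\cA$ generates $\cZ_0$, this space is the summand $\cZ_0$ of Lemma \ref{l:triple}.

Apply Lemma \ref{l:module} to $X_\epsilon$. Here $V_0=0$, as the module is reduced. The operators
$-\epsilon\,\theta(z,z)$ are nonnegative, so only types with $\epsilon_s=\epsilon$ occur. By Schur's
lemma,
\begin{equation}
X_\epsilon=\bigoplus_{\epsilon_s=\epsilon}X_s\otimes V_s,\qquad
\cZ_s\ni x\otimes y\ \mapsto\ x\otimes y\otimes\beta_s,\qquad\beta_s\in V_s\otimes V_{\bar s}.
\label{eq:datum}
\end{equation}
Comparing the actions of $zw^\dagger$, the norms, and the involutions $\sigma$, we find
\begin{equation}
\beta_s\text{ is a unitary matrix},\qquad\dim V_s=\nu_s,\qquad\beta_{\bar s}=\kappa_s\beta_s^T.
\label{eq:beta}
\end{equation}
Such $\beta_s$ are unique up to a choice of bases. So {\it the form on $P\cB Q$ determines the
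datum}. The group $\Gamma$ consists of the unitary operators in the spaces $V_s$ that preserve all
$\beta_s$. It is the product, over the pairs $\{s,\bar s\}$, of the unitary, orthogonal and compact
symplectic groups of $\C^{\nu_s}$, in the three cases of (\ref{eq:Weyl}).

A vector of $\cF\otimes T_Y$ is harmonic if and only if it contains no quanta of $\cE$, and all
contractions of its $V$-indices by the $\beta_s$ vanish. We use Weyl's theorem on traceless tensors
(\cite{GW}, Section 10.2; see \cite{Koi} for mixed tensors). {\it The traceless part of
$\bigotimes V_s^{\otimes p_s}$ is $\bigoplus_\mu\tau_\mu\otimes\bigotimes_s[\mu_s]$, where
$|\mu_s|=p_s$ and $\mu$ satisfies {\rm(\ref{eq:Weyl})}. As the $p_s$ vary, $\tau_\mu$ runs exactly
once through the irreducible representations of $\Gamma$.}

Hence the harmonic vectors of $\pi(\cX,\tau_\mu,Y)$ occur for one value of $p$ only, and they form
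the module $\cL(\mu,Y)$. A nonzero closed $G$-invariant subspace is invariant under $\U(L)$, and its
intersection with $\cD$ is invariant under all $b_{ij}$. Its lowest degree therefore gives a nonzero
closed submodule of $\cL(\mu,Y)$. If $Y$ is irreducible, this cannot happen for both a subspace
and its complement. This proves Theorem \ref{th:main}.a. The form on $P\cB Q$ and the module of
harmonic vectors are invariants of a representation, which proves the uniqueness in b).

\sm

{\bf\punct Completeness.\label{ss:end}}
Return to an arbitrary $\pi$ satisfying (\ref{eq:cluster}). By Lemma \ref{l:int}, there exist $V_s$
and $\beta_s$ satisfying (\ref{eq:beta}). Define $X_\pm$ by (\ref{eq:datum}). Let $A(b)$ be the action
of $b\in P\cB P$ in $X_\epsilon$, and let $Z(z)$ be the image of $z\in\cZ$ in
$X_\epsilon\otimes X_\epsilon$. Then
$$
Z(bz)=A(b)Z(z),\qquad Z(\sigma z)=\epsilon Z(z)^T,\qquad A(zw^\dagger)=-\epsilon Z(z)Z(w)^T .
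$$
For $a\in\cA$ put $A(a)=A(PaP)$ and $Z(a)=Z(PaQ)$. Inserting $P+Q$ between $a$ and $b$, we get
$$
A(ab)=A(a)A(b)+Z(a)Z(b),\qquad Z(ab)=A(a)Z(b)+Z(a)A(b).
$$
Also $Z(a^*)=-\epsilon Z(a)^T$. So $X_\pm$ are Fredholm modules; continuity comes from Lemma
\ref{l:gen}. They are reduced, since no nonzero vector is killed by all $zw^\dagger$. In the same way,
the component $\partial a$ of $PaQ$ in $\cZ_0$ is a derivation. We have obtained a datum $\cX$ that
gives the same form on $P\cB Q$ as $\pi$.

Take the smallest $p$ with $\cM_p\ne0$, and a nonzero summand $\cL(\mu,Y)$ of $\cH([1,p])$.
By Lemma \ref{l:int}, $\tau_\mu$ is defined. Let $\cH'$ be the space of
$\pi'=\pi(\cX,\tau_\mu,Y)$. We claim that $\pi'$ embeds in $\pi$.

In both spaces consider the {\it monomials} $z^1_{i_1j_1}\cdots z^n_{i_nj_n}v$. Here $v$ is a vector
of $\cL(\mu,Y)$ placed on any $p$ sites, and all the sites involved are distinct. We can reorder the
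factors, and we can reverse a pair by means of $\sigma$. An operator $b_{ik}$ that moves a particle to an
empty site acts on a monomial by (\ref{eq:R3}), or through $\cL(\mu,Y)$. For an operator
$(w_{kl})^\dagger$ with $k,l$ occupied there are three cases.

--- If $\{k,l\}$ is one of the pairs, it acts by (\ref{eq:R1}).

--- If one of the two sites belongs to a pair that does not contain the other, then (\ref{eq:R2})
reduces it to a move applied to a shorter monomial.

--- If both sites belong to $v$, it gives $0$.

These rules are the same in $\cH$ and $\cH'$, and they determine the scalar products of monomials.
The monomials span a dense subspace of each $\cH'(I)$. This follows by induction on $|I|$, since a
vector orthogonal to the images of all creation operators is harmonic. We get isometries
$\cH'(I)\to\cH(I)$ compatible with permutations. By (\ref{eq:H}) they extend to a
$\U(L)$-equivariant isometry $\Phi:\cH'\to\cH$.

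Consider a weight vector with at most one particle at each of the sites $k,l$. It is obtained from a
vector of some $\cH'(I)$ by operators $h_{ij}$ with $i,j\notin\{k,l\}$, and these commute with all
$b_{kl}$. Hence $\Phi$ intertwines the right-hand sides of (\ref{eq:fresh}). So it intertwines all
$a_{ij}$ on the span of weight vectors of $\cH'$. This span is a core, so $\Phi$ intertwines the
operators $\exp a_{ij}$. By continuity it intertwines $\pi'$ and $\pi$. The claim is proved.

Invariant subspaces inherit (\ref{eq:cluster}) with the same $\omega$. By Zorn's lemma we obtain the
following statement.

\begin{proposition}
\label{pr:sum}
A tame representation satisfying {\rm(\ref{eq:cluster})} is a direct sum of representations
$\pi(\cX,\tau,Y)$ with a common datum $\cX$.
\end{proposition}

If $\pi$ is irreducible, there is one summand, and $Y$ is irreducible. If $\dim\cA<\infty$, then
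every $q$-module is a direct sum of irreducible ones. This completes the proof of Theorem
\ref{th:main}.

\sm

{\bf\punct Proof of Theorem \ref{th:sph}.\label{ss:proof-sph}}
We recall the standard properties of Gaussian vectors (\cite{Ber}, \cite{Ner-book}; \cite{PS},
Chapters 7 and 10). Let $W_0^+\oplus W_0^-$ carry the form
$[w,w]=\|w^+\|^2-\epsilon\|w^-\|^2$, and take the Fock space of sign $\epsilon$ over
$W_0^+\oplus\ov{W_0^-}$. Regard a frame as a map $V=D\oplus C$ from $W_0^-$ to
$W_0^+\oplus W_0^-$. It defines a unit vector $\Omega_V$, which is the vacuum for the decomposition
whose second summand is the image of $V$. We have
$$
\la\Omega_{V'},\Omega_V\ra=\det(C^\dagger C'-\epsilon D^\dagger D')^{-\epsilon}.
$$
A unitary operator $\gamma$ preserving $W_0^\pm$ sends $\Omega_V$ to $\Omega_{\gamma V\gamma^{-1}}$.

Take $W_0^\pm=W\otimes\C^N$. Then $\Delta_{C,D}^{-\epsilon}$ is the matrix element of a Gaussian
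vector. Likewise $E_Z$ is the matrix element of a coherent vector. So the functions (\ref{eq:sph})
are positive definite. They are invariant and multiplicative, hence spherical.

Conversely, let $\phi$ be spherical. Put $\cA=\Mat(m)\oplus\C$, so that
$G=\SU(m\infty)\times\SU(\infty)$. The function $(g,u)\mapsto\phi\bigl(g(1_m\otimes u)^{-1}\bigr)$ on $G$
is positive definite, multiplicative, and bi-invariant under the diagonal $\SU(\infty)$. The cyclic
representation that it generates is tame. By multiplicativity, the cyclic vector is the only
$K$-fixed vector up to a factor, so the representation is irreducible. By Theorem \ref{th:main}, our
function is the vacuum matrix element in $\cF$ for some datum. There is no ambiguity of phase,
since $G$ is perfect. Put $\mathbf i=(i,i)\in\cA$. The vacuum is killed by $\mathbf i_{12}$, so
$Z(\mathbf i)=0$ and $\partial\mathbf i=0$.

Consider $X_\epsilon$ with the complex structure $\mathbf i$. It is the sum of the subspaces $W^\pm$ on
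which $\mathbf i=\pm i$. The algebra $\cA$ acts on it complex linearly, as a $*$-algebra for the form
$\|w^+\|^2-\epsilon\|w^-\|^2$, and the off-diagonal blocks are Hilbert--Schmidt. Let $J=\pm1$ on $W^\pm$.
Let $J_1$ be the average of $uJu^{-1}$ over the compact unitary group of $\cA$. It commutes with $\cA$,
and $J_1-J$ and $J_1^2-1$ are Hilbert--Schmidt. For $\epsilon=-1$ it is self-adjoint.
For $\epsilon=1$ it is invertible, and self-adjoint for the equivalent scalar product $[J_1\cdot,\cdot]$.
Its spectral subspaces for $[0,\infty)$ and $(-\infty,0)$ give an $\cA$-invariant decomposition
$W_0^+\oplus W_0^-$, whose involution differs from $J$ by a Hilbert--Schmidt operator.

Adding $*$-representations of $\cA$ to $W^+$ or $W^-$ does not change the vacuum matrix element.
For $\epsilon=1$ the projection $W^-\to W_0^-$ is invertible. For $\epsilon=-1$ it is Fredholm, and we
make its index zero by adding one-dimensional representations to $W^\pm$ and counting them in
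$W_0^\mp$. Adding further summands, we can identify both $W_0^\pm$ with $W$. There is now an
isomorphism $V_1=D_1\oplus C_1$ from $W_0^-$ onto $W^-$ with $C_1-1$ of finite rank. Then
$V_1(C_1^\dagger C_1-\epsilon D_1^\dagger D_1)^{-1/2}$ is a frame. So at the point $(g,1)$ the module
$X_\epsilon$ contributes the factor $\Delta_{C,D}(g)^{-\epsilon}$.

Since $\partial\mathbf i=0$, the left and right actions of $\mathbf i$ on $\cZ_0$ coincide. So
$\cZ_0=\cZ'\oplus\sigma\cZ'$, where $\mathbf i=i$ on $\cZ'$. The bimodule $\cZ'$ embeds in the
Hilbert--Schmidt operators in $W$. As $\cA$ is semisimple, the component of $\partial$ in $\cZ'$ has the
form $a\mapsto aZ-Za$. So the derivation contributes $E_Z(g)$.

Thus on $\SU(m\infty)$ the function $\phi$ coincides with a function $\psi$ of the form (\ref{eq:sph}).
Put $\delta_\theta=\mathrm{diag}(e^{i\theta},1,1,\dots)$, and
$r(\theta)=\phi(\delta_\theta)/\psi(\delta_\theta)$ for small $\theta$. By multiplicativity,
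$r(\theta_1)\cdots r(\theta_n)=1$ whenever $\sum\theta_l\in2\pi\Z$. Hence $r(\theta)=e^{ik\theta}$ with
$k\in\Z$. For any $g$, some product $g\circ\delta_\theta\circ\dots\circ\delta_\theta$ with small
$\theta$ has determinant $1$. Therefore $\phi(g)=(\det g)^k\psi(g)$. \hfill$\square$

\section{Variations}

{\bf\punct Colligations with a finite block.\label{ss:alpha}}
Let $G_\alpha=\SU(\alpha+m\infty)\times\SU(\infty)$, with $K$ acting trivially on the block of size
$\alpha$, as in \cite{Ner}. Choose $n$ with $mn\ge\alpha$. Embed $G_\alpha$ in $G_0$ by shifting all
sites by $n$ and putting the finite block inside the first $n$ sites.

\begin{proposition}
Every irreducible unitary representation $\pi$ of $G_\alpha$ that is tame on $K$ is a
subrepresentation of the restriction of an irreducible representation $\pi(\cX,\tau,Y)$ of $G_0$.
\end{proposition}

{\sc Proof.} Discard $\alpha$ coordinates from the first $n$ sites, and put the finite block in their
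place. This gives subgroups $G''\subset G'\subset G_\alpha$, where $G'\simeq G_0$ and $G''$ is the
shifted copy of $G_\alpha$. The restriction of $\pi$ to $G'$ is tame. It satisfies (\ref{eq:cluster}),
because the weak limits in Lemma \ref{l:local} commute with the whole of $G_\alpha$.
By Proposition \ref{pr:sum} it is a direct sum of irreducible representations $\pi(\cX,\tau,Y)$.
The shift of $L$ by $n$ acts in (\ref{eq:H}) as an isometry, which is a strong limit of permutations.
This isometry intertwines $\pi$ with its restriction to $G''$. Its projection to at least one of the
summands is nonzero. \hfill$\square$

\sm

{\bf\punct Current groups.}
Let $\cA=C^k(M,\C)$, where $M$ is a compact manifold and $k\ge1$. Then $G$ is a group of maps from $M$
to $\SU(\infty)$. Evaluation at points gives tensor representations. The differential, with values in
square integrable $1$-forms, gives the energy representation \cite{GGV}. For the circle, the Hardy
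projection gives a Fredholm module of sign $-1$, and the fermionic representation of the loop
group \cite{PS}. Theorem \ref{th:main} shows that, in every dimension, second quantization with
Hilbert--Schmidt commutators, derivations, and tensor factors account for all irreducible tame
representations.

\sm

{\bf\punct Linear groups over a Banach algebra.}
Let $\cA_1$ be a separable unital Banach algebra. Put $\cA=\cA_1\oplus\cA_1^{\mathrm{op}}$, with the
involution that exchanges the summands. Then $G(I)$ is the closed subgroup of $\GL(I,\cA_1)$ generated
by the elementary matrices.

\begin{proposition}
Every irreducible tame representation of this group $G$ factors through a finite-dimensional quotient
of $\cA_1$.
\end{proposition}

{\sc Proof.} The element $u=(1,-1)$ satisfies $u^*u=-1$. So $\cA$ has no nonzero unital
$*$-representations in real or complex Hilbert spaces. Hence $X_-=0$, $\cZ_0=0$ and $q=0$.
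In $X_+$ the same relation gives $Z(u)^TZ(u)=1+A(u)^\dagger A(u)$. The left side is of trace class,
so $\dim X_+<\infty$. \hfill$\square$

\end{document}
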